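\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rest}[2]{#1\!\restriction_{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\{0,1\}^*}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large \textbf{Meets and Distributivity in the Complexity of\\
Recursively Enumerable Reals}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
The recursively enumerable (r.e.) reals are commonly compared by Solovay
reducibility and by three reducibilities $\le_K$, $\le_C$, and $\le_{rK}$
based on the complexity of initial segments. Each gives an upper semilattice,
and the first is known to be distributive. In this paper we decide
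distributivity for the other three. We generalize Tadaki's $T$-convergence,
which asks that the $T$-th powers of the increments of an approximation be
summable, by replacing the function $x^T$ with a concave gauge that changes
during the approximation. Using this notion we prove that, for any two
r.e.~reals, the pointwise minimum of their prefix-free initial segment
complexities is, up to an additive constant, the complexity of a third
r.e.~real. As a result, the $K$-degrees of r.e.~reals form a distributive
lattice. In contrast, the $C$-degrees and the $rK$-degrees of r.e.~reals
contain the pentagon and are not distributive. We also characterize the
functions which occur as the prefix-free complexity of an r.e.~real.
\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}:
algorithmic randomness, recursively enumerable real, program-size complexity,
$T$-convergence, $K$-degrees, $rK$-degrees, distributive lattice
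\end{quotation}

\section{Introduction}

An r.e.~real is the limit of a computable, non-decreasing sequence of
rationals. Solovay reducibility compares such reals by the speed of their
approximations, and the resulting degrees form a distributive upper
semilattice \cite{DHN02}. Downey, Hirschfeldt, and LaForte \cite{DHL04}
studied the coarser reducibilities $\le_{rK}$, $\le_C$, and $\le_K$, which
compare the complexities of initial segments. Much of the theory of the
Solovay degrees carries over to them, including the fact that addition gives
the join. Distributivity did not carry over with the rest, and for $\le_{rK}$
it is left open in the survey \cite{DHNT06}. Closely related is the question
of Miller and Nies \cite[Question 9.1]{MN06} whether meets exist in the
$K$-degrees. Wang \cite{W26} takes up that question for arbitrary reals. For
r.e.~reals, the strongest result known to us is the theorem of Barmpalias
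\cite{B13} that two nonzero $K$-degrees have a nonzero common lower bound.

In this paper we settle distributivity for all three structures, and the
existence of meets for the $K$-degrees of r.e.~reals. Our main result,
Theorem~\ref{main}, states that for all r.e.~reals $\beta$ and $\gamma$ there
is an r.e.~real $\delta$ with
\[
  H(\rest{\delta}{n})=\min\{H(\rest{\beta}{n}),H(\rest{\gamma}{n})\}+O(1),
\]
where $H$ is prefix-free complexity. Hence the $K$-degrees of r.e.~reals form
a distributive lattice. We then show that the $C$-degrees and the
$rK$-degrees of r.e.~reals are not distributive, and that the displayed
statement is false for plain complexity.

The idea behind the main result comes from Tadaki \cite{T09}. He calls an
approximation $\{a_s\}$ $T$-convergent if $\sum_s(a_{s+1}-a_s)^T<\infty$, and
shows that there is a most complex real with such an approximation. Thus a
summability condition on increments determines a degree. We show that
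\textit{every} $K$-degree of an r.e.~real is determined in this way, once
$x^T$ is replaced by a suitable varying gauge. Two summability conditions can
be imposed together by adding their gauges, and the most complex real which
obeys both is the required $\delta$.

Section~\ref{preliminaries} fixes notation and Section~\ref{previous}
collects earlier results. The new notion of convergence and the main result
are in Section~\ref{new}. Section~\ref{distributivity} treats distributivity.
In Section~\ref{further} we relate the new notion to $T$-convergence and
derive further consequences. Section~\ref{conclusion} lists some remaining
questions.

\section{Preliminaries}
\label{preliminaries}

For a string $\sigma\in\X$, let $I_\sigma$ be the interval
$(0.\sigma,\,0.\sigma+2^{-\abs{\sigma}}]$. We take reals in $(0,1]$, reducing
modulo $1$ when necessary, and $\rest{\alpha}{n}$ is the string $\sigma$ of
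length $n$ with $\alpha\in I_\sigma$. This differs from the other usual
convention only at dyadic rationals, where it changes complexities by $O(1)$.
A subset of $\N$ is identified with its characteristic sequence and with the
real having that expansion.

An \textit{approximation} of $\alpha$ is a computable, non-decreasing sequence
$\{a_s\}$ of rationals in $(0,1]$ with limit $\alpha$, and $\alpha$ is
\textit{r.e.}~if it has one. For each $n$ we then have
$\rest{a_s}{n}=\rest{\alpha}{n}$ for all large $s$. For non-negative functions
$f$ and $g$ on $\N$ or on $[0,1]$, we write $f=O(g)$ if $f\le cg$ on the whole
domain for some constant $c$.

\subsection{Algorithmic information theory}

We write $H$ for prefix-free (program-size) complexity and $C$ for plain
complexity; see \cite{C75,DH10}. Put $m(\sigma)=2^{-H(\sigma)}$, so that
$\sum_\sigma m(\sigma)\le1$. We fix a computable array of non-negative
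rationals $m_s(\sigma)$, non-decreasing in $s$, with limit $m(\sigma)$.

\begin{theorem}[coding theorem, see \cite{C75}]\label{coding}
If $r\colon\X\to[0,\infty)$ is lower-computable and
$\sum_\sigma r(\sigma)<\infty$, then there is $c$ such that
$r(\sigma)\le c\,m(\sigma)$ for all $\sigma$.\qed
\end{theorem}

\begin{definition}[reducibilities, \cite{DHL04}]
For reals $\alpha$ and $\beta$, we write
\begin{enumerate}
\item $\alpha\le_K\beta$ if $H(\rest{\alpha}{n})\le H(\rest{\beta}{n})+O(1)$,
\item $\alpha\le_C\beta$ if $C(\rest{\alpha}{n})\le C(\rest{\beta}{n})+O(1)$,
\item $\alpha\le_{rK}\beta$ if $C(\rest{\alpha}{n}\mid\rest{\beta}{n})=O(1)$.
\qed
\end{enumerate}
\end{definition}

The third relation implies the first two. In each of the three degree
structures, the least degree $\mathbf 0$ is that of the computable reals. An
upper semilattice is \textit{distributive} if, whenever
$\mathbf a\le\mathbf b_0\vee\mathbf b_1$, there are
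$\mathbf a_0\le\mathbf b_0$ and $\mathbf a_1\le\mathbf b_1$ with
$\mathbf a=\mathbf a_0\vee\mathbf a_1$. For a lattice this is equivalent to
the usual distributive law.

\subsection{Partial randomness}

\begin{definition}[\boldmath $T$-convergence, Tadaki \cite{T09}]
Let $0<T\le1$. An r.e.~real is \textit{$T$-convergent} if it is the limit of a
computable, strictly increasing sequence $\{a_s\}$ of rationals with
$\sum_s(a_{s+1}-a_s)^T<\infty$.\qed
\end{definition}

Let $T$ be computable. Tadaki \cite{T09} shows that an r.e.~real $\alpha$
satisfies $H(\rest{\alpha}{n})\ge Tn-O(1)$ exactly when every $T$-convergent
real is $\le_K\alpha$. His generalized halting probability $\Omega(T)$ has
this property and is itself $T$-convergent. This is the model for
Theorem~\ref{equivalences} below.

\section{Previous results on the degrees of r.e.~reals}
\label{previous}

The next theorem gathers what is known about joins and lower bounds. Our
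proofs use only (ii) and (iii), and only in Section~\ref{distributivity}.

\begin{theorem}[\cite{DHN02,DHL04,DHNS03,DH10,B13}]\label{known}
Let $\alpha$ and $\beta$ be r.e.~reals.
\begin{enumerate}
\item The Solovay degrees of r.e.~reals form a distributive upper semilattice.
\item The real $\alpha+\beta$ is a least upper bound of $\alpha$ and $\beta$
  among the r.e.~reals under each of $\le_{rK}$, $\le_C$, and $\le_K$. Moreover,
  \[
    H(\rest{(\alpha+\beta)}{n})
    =\max\{H(\rest{\alpha}{n}),H(\rest{\beta}{n})\}+O(1),
  \]
  and the same formula holds for $C$.
\item If $\alpha\le_C\beta$, then $\alpha$ is Turing reducible to $\beta$.
\item If $\alpha$ and $\beta$ have nonzero $K$-degree, then some r.e.~real of
  nonzero $K$-degree is $\le_K$ both of them.\qed
\end{enumerate}
\end{theorem}

Item (i) is due to Downey, Hirschfeldt, and Nies \cite{DHN02}. Item (ii) comes
from Downey, Hirschfeldt, and LaForte \cite{DHL04} and from Downey,
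Hirschfeldt, Nies, and Stephan \cite{DHNS03}. Item (iii) is due to Stephan.
Proofs of (i)--(iii) are in \cite[Chapter 9]{DH10}. Item (iv) is due to
Barmpalias \cite{B13}. Note that (iv) gives a common lower bound but not a
greatest one.

\section{New results on the complexity of r.e.~reals}
\label{new}

We begin with the functions which take the place of $x^T$.

\begin{definition}[weight, gauge]
For $z\colon\N\to\R$ with $\norm{z}=\sum_n\abs{z(n)}<\infty$, the
\textit{gauge} of $z$ is
\[
  g_z(x)=\sum_{n=0}^{\infty}z(n)\min\{1,2^nx\}\qquad(x\ge0).
\]
We call $z$ a \textit{weight} if it is non-negative.\qed
\end{definition}

The gauge depends linearly on $z$, and $\abs{g_z(x)}\le\norm{z}$. It vanishes
at $0$, is linear on each $[2^{-n-1},2^{-n}]$, and is constant on
$[1,\infty)$. At $2^{-n}$ its slope drops by $2^nz(n)$. In particular, the
gauge of a weight is concave and non-decreasing.

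To a real $\alpha$ we attach the weight $m_\alpha(n)=m(\rest{\alpha}{n})$ and
its gauge $G_\alpha=g_{m_\alpha}$. Thus $\alpha\le_K\beta$ means
$m_\beta=O(m_\alpha)$. The term $n=0$ shows that
\begin{equation}\label{linear}
  x=O(G_\alpha(x))\quad\text{on }[0,1].
\end{equation}

\begin{definition}[\boldmath $w$-convergence]
A \textit{schedule} is a computable sequence $\{w_s\}$ of finitely supported
rational weights, given as finite tables, with
$\sum_s\norm{w_{s+1}-w_s}<\infty$. A schedule converges in norm, and a weight
is \textit{admissible} if it is the limit of a schedule. An r.e.~real $\alpha$
is \textit{$w$-convergent} if there are a schedule $\{w_s\}$ with limit $w$
and an approximation $\{a_s\}$ of $\alpha$ such that
\[
  \sum_{s=0}^{\infty}g_{w_s}(a_{s+1}-a_s)<\infty.\eqno\qed
\]
\end{definition}

For $w(n)=2^{-Tn}$ with computable $T\in(0,1)$, this is $T$-convergence (see
Theorem~\ref{Tcase}). For $w(n)=2^{-H(n)}$, it is a variant of obeying the
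standard cost function, which characterizes $K$-triviality \cite{N05}. The
following theorem extends both situations to all admissible weights.

\begin{theorem}\label{equivalences}
Let $w$ be an admissible weight. There is an r.e.~real $\delta_w$ such that
$G_{\delta_w}(x)\le g_w(x)+4x$ on $[0,1]$ and such that, for every r.e.~real
$\alpha$, the following conditions are equivalent:
\begin{enumerate}
\item The real $\alpha$ is $w$-convergent.
\item $w=O(m_\alpha)$.
\item $g_w=O(G_\alpha)$.
\item $\alpha\le_K\delta_w$.
\end{enumerate}
\end{theorem}

\begin{theorem}[main result]\label{main}
For all r.e.~reals $\beta$ and $\gamma$ there is an r.e.~real $\delta$ such that
\[
  H(\rest{\delta}{n})=\min\{H(\rest{\beta}{n}),H(\rest{\gamma}{n})\}+O(1).
\]
\end{theorem}

We first derive Theorem~\ref{main} from Theorem~\ref{equivalences} and from
Lemmas~\ref{own} and~\ref{transfer} below. The rest of the section proves
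those statements.

\begin{proof}[of Theorem~\ref{main}]
By Lemma~\ref{own}, the weight $w=m_\beta+m_\gamma$ is admissible. Let
$\delta=\delta_w$. The implication (iv) $\Rightarrow$ (ii) of
Theorem~\ref{equivalences}, applied to $\alpha=\delta$, gives
$m_\beta+m_\gamma=O(m_\delta)$. On the other hand,
$G_\delta(x)\le G_\beta(x)+G_\gamma(x)+4x$, so $G_\delta=O(G_\beta+G_\gamma)$
by \eqref{linear}. Since $m_\delta$ is admissible, Lemma~\ref{transfer} gives
$m_\delta=O(m_\beta+m_\gamma)$. Taking logarithms in the two estimates yields
the theorem.\qed
\end{proof}

The first lemma says that every r.e.~real is convergent for its own weight.
The \textit{canonical schedule} of an approximation $\{a_s\}$ is defined by
$u_s(n)=m_s(\rest{a_s}{n})$ for $n\le s$, and $u_s(n)=0$ for $n>s$.

\begin{lemma}\label{own}
Let $\{a_s\}$ be an approximation of $\alpha$. Its canonical schedule
$\{u_s\}$ is a schedule with limit $m_\alpha$. Moreover, for every sequence
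$s_0<s_1<\dotsb$,
\[
  \sum_{i=0}^{\infty}g_{u_{s_i}}(a_{s_{i+1}}-a_{s_i})\le2.
\]
\end{lemma}

\begin{proof}
For a string $\sigma$, let $p_s(\sigma)=m_s(\sigma)$ if $\abs{\sigma}\le s$
and $a_s\in I_\sigma$, and let $p_s(\sigma)=0$ otherwise. Then
$u_s(n)=\sum_{\abs{\sigma}=n}p_s(\sigma)$. The stages of the first kind form
an interval, and $p_s(\sigma)$ is non-decreasing on it. So the total variation
of $s\mapsto p_s(\sigma)$ is at most $2m(\sigma)$, and
$\sum_s\norm{u_{s+1}-u_s}\le2$. Clearly $u_s(n)\to m_\alpha(n)$ for each $n$.

Put $y_i=a_{s_{i+1}}-a_{s_i}$. The sum to be estimated is at most
\[
  \sum_\sigma m(\sigma)\sum_{i:\,a_{s_i}\in I_\sigma}
  \min\{1,2^{\abs{\sigma}}y_i\}.
\]
Fix $\sigma$. The $y_i$ for which both $a_{s_i}$ and $a_{s_{i+1}}$ lie in
$I_\sigma$ add up to at most $2^{-\abs{\sigma}}$, and the inner sum has at
most one other term. Hence the inner sum is at most $2$.\qed
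\end{proof}

The second lemma turns a convergent series into short descriptions, as in the
usual cost function arguments \cite{N05}.

\begin{lemma}\label{describe}
If $\alpha$ is $w$-convergent, then $w=O(m_\alpha)$.
\end{lemma}

\begin{proof}
Let $\{w_s\}$ and $\{a_s\}$ witness $w$-convergence. For $\abs{\sigma}=n$, put
\[
  \tau_\sigma(y)=\max\{0,\,1-2^n\operatorname{dist}(y,I_\sigma)\},
  \qquad
  r(\sigma)=\sup_s\,w_s(n)\,\tau_\sigma(a_s).
\]
The function $r$ is lower-computable. For each $n$ and $y$, at most three
strings $\sigma$ of length $n$ have $\tau_\sigma(y)>0$. Therefore
\[
  \sum_{\abs{\sigma}=n}\tau_\sigma(y)\le3,
  \qquad
  \sum_{\abs{\sigma}=n}\abs{\tau_\sigma(y')-\tau_\sigma(y)}
  \le6\min\{1,2^n\abs{y'-y}\}.
\]
The supremum of a sequence is at most its first term plus its total variation.
Summing this bound over $\sigma$ gives
\[
  \sum_\sigma r(\sigma)\le3\norm{w_0}+3\sum_s\norm{w_{s+1}-w_s}
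  +6\sum_sg_{w_s}(a_{s+1}-a_s)<\infty.
\]
Letting $s\to\infty$ in the definition of $r$ gives
$r(\rest{\alpha}{n})\ge w(n)$. Now apply Theorem~\ref{coding}.\qed
\end{proof}

The third lemma provides the analogue of $\Omega(T)$. We follow the familiar
practice of moving a real whenever its initial segments become too
compressible. The gauge decides when to move and by how much.

\begin{lemma}\label{complete}
For every admissible weight $w$ there is a $w$-convergent real $\delta$ with
$G_\delta(x)\le g_w(x)+4x$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\{w_s\}$ be a schedule with limit $w$. We define an approximation
$\{d_s\}$ together with its canonical schedule $\{v_s\}$, noting that $v_s$
can be computed from $s$ and $d_s$. Put $d_0=1/4$. If some $k\le s$ satisfies
\begin{equation}\label{move}
  g_{v_s}(2^{-k})>g_{w_s}(2^{-k})+4\cdot2^{-k},
\end{equation}
take the least such $k$ and put $d_{s+1}=\min\{1,d_s+2^{-k}\}$. Otherwise put
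$d_{s+1}=d_s$. Let $\delta=\lim_sd_s$ and $y_s=d_{s+1}-d_s$.

By \eqref{move} and concavity, $g_{v_s}(y_s)\ge4y_s$ for every $s$.
Lemma~\ref{own} then gives $\sum_sy_s\le1/2$. Thus $\delta\le3/4$, and every
nonzero $y_s$ equals the number $2^{-k}$ selected at stage $s$. It follows
that $g_{w_s}(y_s)\le g_{v_s}(y_s)$ for every $s$. By Lemma~\ref{own} again,
$\delta$ is $w$-convergent.

Suppose that $G_\delta(2^{-k})>g_w(2^{-k})+4\cdot2^{-k}$ for some $k$. Since
$v_s\to m_\delta$ and $w_s\to w$ in norm, \eqref{move} holds for this $k$ and
all large $s$. Then $y_s\ge2^{-k}$ for all large $s$, which is impossible. So
the required inequality holds at every point $2^{-k}$. It holds on $[0,1]$
because both sides are linear between consecutive such points.\qed
\end{proof}

The fourth lemma converts an inequality between limits into an inequality at
every stage.

\begin{lemma}\label{synchronize}
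Let $v$ be admissible, and let $\{u_s\}$ be a schedule with limit $u$, where
$u(0)>0$ and $g_v=O(g_u)$. Then there are $c\in\N$, a computable sequence
$s_0<s_1<\dotsb$, and a schedule $\{\hat v_i\}$ with limit $v$ such that
$g_{\hat v_i}\le c\,g_{u_{s_i}}$ on $[0,\infty)$ for every $i$.
\end{lemma}

\begin{proof}
Choose $c$ with $g_v(2^{-k})<c\,g_u(2^{-k})$ for all $k$, and choose a
schedule $\{v_s\}$ with limit $v$. By convergence in norm, we can search for
$s_0<s_1<\dotsb$ such that
\[
  g_{v_{s_i}}(2^{-k})\le c\,g_{u_{s_i}}(2^{-k})\qquad(k\le i).
\]
Let $\hat v_i(n)=v_{s_i}(n)$ for $n\le i$, and $\hat v_i(n)=0$ for $n>i$. The
inequality $g_{\hat v_i}\le c\,g_{u_{s_i}}$ holds at the points
$0,2^{-i},\dots,2^{-1},1$. Its left side is linear between these points and
constant after the last, and its right side is concave and non-decreasing. So
it holds everywhere.

Finally,
$\norm{\hat v_{i+1}-\hat v_i}\le\norm{v_{s_{i+1}}-v_{s_i}}+v_{s_i}(i+1)$, and
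\[
  \sum_iv_{s_i}(i+1)\le\sum_n\sup_sv_s(n)
  \le\norm{v_0}+\sum_s\norm{v_{s+1}-v_s}<\infty.
\]
Thus $\{\hat v_i\}$ is a schedule, and its limit is $v$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{equivalences}]
Let $\delta_w$ be the real given by Lemma~\ref{complete}. The implication
(i) $\Rightarrow$ (ii) is Lemma~\ref{describe}, and (ii) $\Rightarrow$ (iii)
is immediate.

Assume (iii). Apply Lemma~\ref{synchronize} to $w$ and the canonical schedule
of an approximation $\{a_s\}$ of $\alpha$. By Lemma~\ref{own}, the resulting
schedule and the approximation $\{a_{s_i}\}$ witness (i). So (i)--(iii) are
equivalent for every admissible weight.

If (iii) holds, then $G_{\delta_w}=O(G_\alpha)$ by \eqref{linear}. Applying
(iii) $\Rightarrow$ (ii) to the admissible weight $m_{\delta_w}$ gives
$m_{\delta_w}=O(m_\alpha)$, which is (iv). Conversely, $w=O(m_{\delta_w})$ by
Lemma~\ref{describe}, so (iv) implies (ii).\qed
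\end{proof}

It remains to extend (iii) $\Rightarrow$ (ii) from one real to two. We must
divide a weight into two parts, one to be carried by each real, and the parts
must again form schedules. The division is the classical Riesz decomposition
of potential theory by means of a least majorant. The passage from
monotonicity to contraction in the next proof is the argument of Crandall and
Tartar \cite{CT80}.

\begin{lemma}\label{majorant}
Let $z\colon\N\to\Q$ be finitely supported. The least concave majorant of
$g_z$ on $[0,\infty)$ is the gauge of a finitely supported rational weight
$\rho(z)$, computable from $z$. Moreover,
\begin{enumerate}
\item $\rho(z)(n)\le\max\{z(n),0\}$ for all $n$, and
\item $\norm{\rho(z)-\rho(z')}\le\norm{z-z'}$ for all such $z$ and $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_z$ is piecewise linear, has finitely many corners, all at
points $2^{-n}$, and is constant on $[1,\infty)$. Its least concave majorant
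is therefore a polygonal function. It runs from the origin through some of
the corners of $g_z$ to a point where $g_z$ is maximal, and is constant from
there on. Let $2^n\rho(z)(n)$ be the drop in its slope at $2^{-n}$. Then the
majorant is $g_{\rho(z)}$, the weight $\rho(z)$ is computable from $z$, and
\begin{equation}\label{mass}
  \norm{\rho(z)}=\max_{x\ge0}g_z(x).
\end{equation}
Put $\Gamma_z=g_{\rho(z)}-g_z\ge0$. The slope of $\Gamma_z$ rises by
$2^n(z(n)-\rho(z)(n))$ at $2^{-n}$. If $\rho(z)(n)>0$, then
$\Gamma_z(2^{-n})=0$, so this rise is non-negative. This proves (i).

We claim that $z\le z^*$ implies $\rho(z)\le\rho(z^*)$. The function
$g_{\rho(z)}+g_{z^*-z}$ is a concave majorant of $g_{z^*}$. Hence
$0\le\Gamma_{z^*}\le\Gamma_z$. Let $\rho(z)(n)>0$. Both $\Gamma_z$ and
$\Gamma_{z^*}$ vanish at $2^{-n}$, so the slope of $\Gamma_{z^*}$ rises there
by no more than that of $\Gamma_z$. That is,
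\[
  z^*(n)-\rho(z^*)(n)\le z(n)-\rho(z)(n),
\]
which gives $\rho(z^*)(n)\ge\rho(z)(n)$. If $\rho(z)(n)=0$ there is nothing to
prove, so the claim holds.

For (ii), let $z^*$ be the pointwise maximum of $z$ and $z'$. By the claim and
\eqref{mass},
\[
  \norm{\rho(z^*)-\rho(z)}=\norm{\rho(z^*)}-\norm{\rho(z)}\le\norm{z^*-z},
\]
and likewise for $z'$. Add the two inequalities and use
$\norm{z^*-z}+\norm{z^*-z'}=\norm{z-z'}$.\qed
\end{proof}

\begin{lemma}\label{transfer}
Let $\beta$ and $\gamma$ be r.e.~reals, and let $v$ be an admissible weight.
If $g_v=O(G_\beta+G_\gamma)$, then $v=O(m_\beta+m_\gamma)$.
\end{lemma}

\begin{proof}
Let $\{b_s\}$ and $\{b'_s\}$ be approximations of $\beta$ and $\gamma$, with
canonical schedules $\{u_s\}$ and $\{u'_s\}$. Lemma~\ref{synchronize}, applied
to $\{u_s+u'_s\}$, gives $c$, $\{s_i\}$, and a schedule $\{\hat v_i\}$ with
limit $v$ such that
\begin{equation}\label{dominated}
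  g_{\hat v_i}-c\,g_{u_{s_i}}\le c\,g_{u'_{s_i}}.
\end{equation}
Define
\[
  q_i=\rho(\hat v_i-c\,u_{s_i}),\qquad p_i=\hat v_i-q_i.
\]
By Lemma~\ref{majorant} (i), both are weights. By Lemma~\ref{majorant} (ii),
\[
  \norm{q_{i+1}-q_i}\le\norm{\hat v_{i+1}-\hat v_i}
  +c\norm{u_{s_{i+1}}-u_{s_i}}.
\]
So $\{q_i\}$ and $\{p_i\}$ are schedules. Their limits $q$ and $p$ satisfy
$p+q=v$.

The function $g_{q_i}$ is the least concave majorant of the left side of
\eqref{dominated}. Since it is a majorant, $g_{p_i}\le c\,g_{u_{s_i}}$. Since
it is the least one and the right side of \eqref{dominated} is concave,
$g_{q_i}\le c\,g_{u'_{s_i}}$. Lemma~\ref{own} now gives
\[
  \sum_ig_{p_i}(b_{s_{i+1}}-b_{s_i})\le2c,
  \qquad
  \sum_ig_{q_i}(b'_{s_{i+1}}-b'_{s_i})\le2c.
\]
Thus $\beta$ is $p$-convergent and $\gamma$ is $q$-convergent. By
Lemma~\ref{describe}, $p=O(m_\beta)$ and $q=O(m_\gamma)$.\qed
\end{proof}

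This completes the proof of Theorem~\ref{main}.

\section{New results on distributivity}
\label{distributivity}

For prefix-free complexity, the answer follows at once from the main result.

\begin{theorem}\label{lattice}
The $K$-degrees of r.e.~reals form a distributive lattice. Its joins and meets
are also joins and meets in the $K$-degrees of all reals.
\end{theorem}

\begin{proof}
Order the functions from $\N$ to $\N$ by $f\le g+O(1)$, and identify
equivalent functions. The result is a distributive lattice under pointwise
maximum and minimum. The $K$-degrees of all reals embed into it as a partial
order, by sending $\alpha$ to $n\mapsto H(\rest{\alpha}{n})$. The image of the
r.e.~reals is closed under maximum by Theorem~\ref{known} (ii), and under
minimum by Theorem~\ref{main}.\qed
\end{proof}

The other two structures behave in the opposite way.

\begin{theorem}\label{pentagon}
The $C$-degrees of r.e.~reals and the $rK$-degrees of r.e.~reals are not
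distributive. The pentagon embeds as a lattice into each of them, preserving
the least element.
\end{theorem}

\begin{proof}
Take the sets $A$, $B$, and $E$ of Lemma~\ref{triple} below, and let
$\mathbf a$, $\mathbf b$, and $\mathbf e$ be their degrees in either
structure. Both reducibilities imply Turing reducibility on r.e.~reals, by
Theorem~\ref{known} (iii). Hence
\[
  \mathbf e<\mathbf a\le\mathbf b\vee\mathbf e,
  \qquad\mathbf a\wedge\mathbf b=\mathbf 0.
\]
Suppose that $\mathbf a=\mathbf a_0\vee\mathbf a_1$ with
$\mathbf a_0\le\mathbf b$ and $\mathbf a_1\le\mathbf e$. Then
$\mathbf a_0=\mathbf 0$, so $\mathbf a\le\mathbf e$, a contradiction.

Further, $\mathbf b=\mathbf 0$ would give $\mathbf a\le\mathbf e$, and
$\mathbf e=\mathbf 0$ would give $\mathbf a\le\mathbf b$ and so
$\mathbf a=\mathbf 0$. Thus
$\mathbf 0,\mathbf e,\mathbf a,\mathbf b,\mathbf b\vee\mathbf e$ form a
pentagon.\qed
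\end{proof}

The proof of the next lemma is the standard tree construction of a minimal
pair, combined with traces in the manner of Lachlan's embedding of the
pentagon into the r.e.~Turing degrees \cite{L72}. The additional point is to
arrange the traces so that the reduction in (ii) is an $rK$-reduction.

\begin{lemma}\label{triple}
There are r.e.~sets $A$, $B$, and $E$ such that
\begin{enumerate}
\item $E\le_{rK}A$,
\item $A\le_{rK}B+E$, where $B+E$ is the sum of the two reals,
\item $A$ is not Turing reducible to $E$, and
\item every set Turing reducible to both $A$ and $B$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
We enumerate $A$ and $B$, and let $E$ be the set of odd elements of $A$. This
gives (i).

Let $\Phi_0,\Phi_1,\dots$ list the oracle machines, and let $(i_e,j_e)$ list
all pairs of indices. The suffix $[s]$ denotes an $s$-step computation from
the sets as they are at the start of stage $s$. Such a computation queries
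only numbers below $s$. Let $\ell_e(s)$ be the largest $\ell\le s$ such that
$\Phi_{i_e}^A(y)[s]$ and $\Phi_{j_e}^B(y)[s]$ are defined and equal for all
$y<\ell$. A number is \textit{fresh} if it exceeds the current stage and all
numbers chosen earlier. A string $\tau$ is \textit{to the right} of $\sigma$,
and $\sigma$ is \textit{to the left} of $\tau$, if for some $\eta$ the string
$\sigma$ extends $\eta0$ and $\tau$ extends $\eta1$.

\smallskip\noindent\textit{Construction.}
Each node $\sigma\in\X$, with $e=\abs{\sigma}$, performs the following steps
in order, at most one at each visit.
\begin{description}
\item[Step 1.] Choose a fresh even number $x$.
\item[Step 2.] At the first later visit, say at stage $t$, with
  $\Phi_e^E(x)[t]=0$, put $x$ into $B$ and choose a fresh odd number $z$.
\item[Step 3.] At the next visit, put $x$ and $z$ into $A$.
\end{description}
Performing a step is called \textit{acting}. A node which is \textit{reset}
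abandons its numbers and starts again from Step 1.

Stage $s$ begins with a visit to the empty node. Suppose that $\sigma$ is
visited, and let $e=\abs{\sigma}$. If $\sigma$ can act, it does so, all its
proper extensions are reset, and the visits end. If it cannot act and $e=s$,
the visits end. Otherwise we visit $\sigma0$ if $\ell_e(s)>\ell_e(t)$ for all
earlier stages $t$ at which $\sigma0$ was visited, and we visit $\sigma1$ if
not. At the end of the stage, all nodes to the right of the last visited node
are reset.

At most one node acts at each stage, and at most one of $A$ and $B$ changes. A
node acts at most three times between resets. By induction on length, there is
thus an infinite \textit{true path}, consisting of the leftmost nodes which
are visited infinitely often, and each node on it is reset only finitely
often.

We use the following observation twice. Suppose that $\sigma$ performs Step 2
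at stage $t$, choosing $z$. Then, until $\sigma$ is next reset, every number
enumerated by another node exceeds $z$. Indeed, an action of a proper prefix
of $\sigma$, or of a node to its left, would reset $\sigma$. All remaining
nodes are reset at stage $t$, and later choose fresh numbers.

\smallskip\noindent\textit{Proof of (ii).}
Fix $n$, and suppose that $\rest{A}{n}$ changes at stages $s'<s$. We claim
that $\rest{B}{n}$ or $\rest{E}{n}$ changes at a stage in $(s',s]$. At stage
$s$ some node $\sigma$ puts numbers $x<z$ into $A$, and $x<n$. If $z<n$, then
$\rest{E}{n}$ changes at $s$. Otherwise, let $t<s$ be the stage at which
$\sigma$ put $x$ into $B$. By the observation, $\rest{A}{n}$ does not change
at any stage in $[t,s)$. So $s'<t$, and $\rest{B}{n}$ changes at $t$. This
proves the claim.

Given $\rest{B}{n}$ and $\rest{E}{n}$, we can find the stage by which both
have reached their final values. By the claim, $\rest{A}{n}$ changes at most
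once afterwards, so one further bit determines it. Since $B\le_{rK}B+E$ and
$E\le_{rK}B+E$ by Theorem~\ref{known} (ii), we obtain (ii).

\smallskip\noindent\textit{Proof of (iii).}
Let $\sigma$ be the node of length $e$ on the true path, and let $x$ be the
even number which it chooses after its last reset. If it never performs Step 2
with $x$, then $x\notin A$ and $\Phi_e^E(x)$ does not converge to $0$. If it
performs Step 2 at stage $t$, then $x$ enters $A$ at the next visit. By the
observation and $z>t$, no number below $t$ enters $E$ from stage $t$ on, so
$\Phi_e^E(x)=0$. In both cases $\Phi_e^E\ne A$.

\smallskip\noindent\textit{Proof of (iv).}
Suppose that $\Phi_{i_e}^A=\Phi_{j_e}^B=f$ is total, and let $\sigma$ be the
node of length $e$ on the true path. Then $\ell_e(s)\to\infty$, so $\sigma0$
is on the true path. Let $s<s'$ be consecutive visits to $\sigma0$ after its
last reset, and let $y<\ell_e(s)$. At stage $s$, at most one of $A$ and $B$
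changes. At the stages strictly between $s$ and $s'$, only nodes to the right
of $\sigma0$ act. They were reset at stage $s$, so they enumerate only numbers
above $s$. Hence one of the computations $\Phi_{i_e}^A(y)[s]$ and
$\Phi_{j_e}^B(y)[s]$ is intact at the start of stage $s'$. As
$\ell_e(s')>y$, the common value at $s'$ equals the common value at $s$. By
induction this value never changes at later visits to $\sigma0$, so it is
$f(y)$. Thus $f$ is computable.\qed
\end{proof}

\begin{corollary}
Theorem~\ref{main} is false with $C$ in place of $H$. Neither the $C$-degrees
nor the $rK$-degrees of r.e.~reals are elementarily equivalent to the Solovay
degrees of r.e.~reals.
\end{corollary}

\begin{proof}
If Theorem~\ref{main} held for $C$, the proof of Theorem~\ref{lattice} would
show that the $C$-degrees of r.e.~reals are distributive. For the second
statement, note that distributivity is a first-order property, and compare
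Theorem~\ref{pentagon} with Theorem~\ref{known} (i).\qed
\end{proof}

\section{Further properties of $w$-convergence}
\label{further}

We first make the connection with $T$-convergence exact. The existence of an
r.e.~real of complexity $Tn+O(1)$, which is part of the next theorem, is due
to Calude, Hay, and Stephan \cite{CHS11}.

\begin{theorem}\label{Tcase}
Let $T\in(0,1)$ be computable, and let $w(n)=2^{-Tn}$. An r.e.~real is
$w$-convergent if and only if it is $T$-convergent. Moreover,
$H(\rest{\delta_w}{n})=Tn+O(1)$.
\end{theorem}

\begin{proof}
We have
\[
  g_w(2^{-k})=\sum_{n\ge k}2^{-Tn}+2^{-k}\sum_{n<k}2^{(1-T)n},
\]
so $g_w(x)$ and $x^T$ agree on $[0,1]$ up to constant factors. The weight $w$
is the limit of a non-decreasing schedule, and this schedule shows that every
$T$-convergent real is $w$-convergent.

Conversely, let $\alpha$ be $w$-convergent, and let $\{u_s\}$ be the canonical
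schedule of an approximation $\{a_s\}$ of $\alpha$. By
Theorem~\ref{equivalences}, there is $c$ with $2^{-Tk}<c\,G_\alpha(2^{-k})$
for all $k$. Search for $s_0<s_1<\dotsb$ with
$2^{-Tk}<c\,g_{u_{s_i}}(2^{-k})$ for all $k\le i$. The increments
$y_i=a_{s_{i+1}}-a_{s_i}$ then satisfy
$y_i^T\le2^{-Ti}+2c\,g_{u_{s_i}}(y_i)$. By Lemma~\ref{own},
$\sum_iy_i^T<\infty$. So the strictly increasing sequence
$\{a_{s_i}-2^{-i}\}$ shows that $\alpha$ is $T$-convergent.

Finally, $w=O(m_{\delta_w})$ and
$m_{\delta_w}(n)\le G_{\delta_w}(2^{-n})\le g_w(2^{-n})+4\cdot2^{-n}
=O(2^{-Tn})$.\qed
\end{proof}

Applying Theorem~\ref{main} to $\beta$ and this $\delta_w$, we see that the
complexity of any r.e.~real can be cut off exactly at a prescribed rate.

\begin{corollary}
Let $\beta$ be an r.e.~real, and let $T\in(0,1)$ be computable. There is an
r.e.~real $\eta$ with
$H(\rest{\eta}{n})=\min\{H(\rest{\beta}{n}),Tn\}+O(1)$. It is greatest under
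$\le_K$ among the $T$-convergent reals which are $\le_K\beta$.\qed
\end{corollary}

We end with a description of the complexity functions of r.e.~reals by a
condition which does not mention complexity. Recall that $m_\alpha$ is
admissible for every r.e.~real $\alpha$.

\begin{theorem}
Let $w$ be an admissible weight with $w(0)>0$. The following conditions are
equivalent:
\begin{enumerate}
\item There is an r.e.~real $\alpha$ with
  $H(\rest{\alpha}{n})=-\log_2w(n)+O(1)$.
\item Every admissible weight $v$ with $g_v=O(g_w)$ satisfies $v=O(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $w$ and $m_\alpha$ agree up to constant factors, and (ii)
follows from (iii) $\Rightarrow$ (ii) of Theorem~\ref{equivalences} applied to
$v$. Assume (ii). Since $w(0)>0$, we have $G_{\delta_w}=O(g_w)$, and hence
$m_{\delta_w}=O(w)$. Also $w=O(m_{\delta_w})$. So (i) holds with
$\alpha=\delta_w$.\qed
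\end{proof}

\section{Concluding remarks}
\label{conclusion}

We have extended $T$-convergence to varying gauges and used it to show that
the prefix-free complexities of r.e.~reals are closed under pointwise minimum.
Together with Theorem~\ref{pentagon}, this decides distributivity for the
$K$-, $C$-, and $rK$-degrees of r.e.~reals. Two questions are not answered
here. The first is whether the real $\delta$ of Theorem~\ref{main} can be
taken to be an r.e.~set when $\beta$ and $\gamma$ are r.e.~sets. The second is
which finite lattices, beyond the pentagon, embed into the $C$-degrees and the
$rK$-degrees of r.e.~reals.

\end{document}
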